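# Weighted Q-learning for optimal dynamic treatment regimes with nonignorable missing covariates and no nonresponse instrument

Claude

*Autonomous unpublished manuscript*

## Abstract

Q-learning builds a dynamic treatment regime (DTR) backwards in time, so covariates that are nonignorably missing at one stage make the pseudo-outcome of the preceding stage nonignorably missing too. Existing weighted Q-learning theory handles this with an exponential tilting model and either a nonresponse instrument or a known sensitivity parameter. We show that both can be dispensed with when missingness depends on the unobserved covariates through the pseudo-outcome. Later outcomes reveal the distribution of the Q-value under each treatment, and because the pseudo-outcome is the larger of the two Q-values, these distributions determine the missingness mechanism. The argument covers any number of stages and missing covariates. If treatment does not depend on unrecorded values, it needs no tilting model either. For finite-dimensional odds ratios we obtain root-$n$ estimators without a relevance or rank condition on the missingness model, and derive their limit with or without ties. For nonparametric odds ratios we obtain consistency and prove that no polynomial rate is possible. Counterexamples show the role of each identifying condition.

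## 1. Introduction

A dynamic treatment regime (DTR) chooses each treatment in a sequence from the patient's history at that time (Murphy, 2003). Electronic medical records are a natural source for estimating an optimal DTR. In such records, however, whether a covariate is measured often depends on how ill the patient is.

Most work on DTRs with incomplete data assumes ignorable missingness and uses imputation or weighting (Shortreed et al., 2014; Dong et al., 2020). Sun, Fu and Su (2023) treated nonignorable missing covariates. They assumed that missingness is independent of the future given the past, and weighted the observed pseudo-outcomes using the tilting model of Kim and Yu (2011) and Shao and Wang (2016). Their main result, Theorem 2 of their Web Appendix, gives consistency and asymptotic normality for two stages. It requires a nonresponse instrument, a uniquely solvable estimating equation, and no ties between treatments. Their Theorem 3 replaces the instrument by a known value of the tilting parameter. A sequel (arXiv:2506.22892) relaxes the Q-function models but keeps the instrument.

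A later outcome can itself act as an instrument, or shadow variable. This idea has been used for missing confounders (Yang, Wang and Ding, 2019) and missing rewards (Wei, Qu and Miao, 2026). Identification with shadow variables generally rests on *assuming* completeness for the missing variable (d'Haultfoeuille, 2010; Zuo, Wang and Yang, 2026). That assumption is not available off the shelf here. An outcome with a linear mean carries information on only one linear combination of several missing covariates. It also measures the Q-value of the treatment received, whereas the pseudo-outcome is the Q-value of the best treatment.

In this article we *prove* the required completeness, using the fact that the pseudo-outcome is a maximum (Lemma 1). This has four consequences.

1. The optimal DTR is identified without an instrument or a sensitivity parameter, for any number of stages and missing covariates (Theorem 1).
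2. The root-$n$ conclusion of Sun et al. holds without an instrument, and the identifiability conditions on the missingness model hold automatically. Interactions and ties are allowed (Theorem 2).
3. Even in the marginal model of Sun et al., the sensitivity parameter is usually identified (Theorem 3).
4. Without any parametric form for the missingness, consistent estimation is possible but root-$n$ estimation is not (Theorem 4).

The instrument is not removed for free. Our main model conditions on the whole current history, so it neither contains nor is contained in the marginal model of Sun et al. We also need a condition on the outcome, which holds for example under additive errors. Section 4 shows that neither requirement can simply be omitted.

## 2. Method

### 2.1 Setting and notation

We observe $n$ independent patients over $T$ stages. At stage $t$, covariates $X_t=(X_t^o,X_t^m)$ are followed by a treatment $A_t\in\{-1,1\}$ and an outcome $Y_t$. Only $X_t^m$ can be missing. We put $R_t=1$ if it is recorded in full; otherwise $R_t=0$ and we do not use it. Write $C_t=R_1\cdots R_t$, $H_1=X_1$ and $H_t=(H_{t-1},A_{t-1},Y_{t-1},X_t)$. The final outcome $Y$ is an integrable function of $Y_1,\dots,Y_T$. The value of a regime is the mean potential final outcome under that regime.

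The first four assumptions are those of Sun et al., with positivity of complete records made explicit.

*Assumption 1 (Consistency).* The actual covariates and outcomes are the potential ones under the treatments received.

*Assumption 2 (Sequential ignorability).* Given $H_t$, $A_t$ is independent of the potential covariates and outcomes.

*Assumption 3 (Positivity).* $P(A_t=a\mid H_t)\ge\epsilon>0$ for $a=\pm1$, and $P(C_t=1\mid H_t,A_t)>0$.

*Assumption 4 (Future-independent missingness).* Given $(H_t,A_t)$, the vector $(R_1,\dots,R_t)$ is independent of all variables that follow $A_t$, including later missingness indicators.

### 2.2 Q-learning with missing pseudo-outcomes

Set $V_{T+1}=Y$ and define recursively
$$Q_t(H_t,A_t)=E(V_{t+1}\mid H_t,A_t),\qquad V_t=\max_{a}Q_t(H_t,a).$$
Let $D_t=1$ if $Q_t(H_t,1)>Q_t(H_t,-1)$, and $D_t=-1$ otherwise. Under Assumptions 1–3 these rules form an optimal DTR. Assumption 4 gives
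$$Q_t(H_t,A_t)=E(V_{t+1}\mid H_t,A_t,C_t=1). \tag{1}$$
Hence complete cases identify $Q_T$. For $Q_{t-1}$ we need the pseudo-outcome $V_t$, which is unknown when $R_t=0$.

With $G_t=(H_{t-1},A_{t-1})$, the *marginal model* of Sun et al. is
$$\frac{P(R_t=0\mid G_t,V_t,C_{t-1}=1)}{P(R_t=1\mid G_t,V_t,C_{t-1}=1)}=\exp\{s_t(G_t)+\gamma_tV_t\}. \tag{2}$$
They assume either that some components of $G_t$, the instruments, are absent from $s_t$, or that $\gamma_t$ is known.

### 2.3 Why can later outcomes replace the instrument?

Let $O_t=(H_{t-1},A_{t-1},Y_{t-1},X_t^o)$, so that $H_t=(O_t,X_t^m)$, and let $U_t=(O_t,A_t)$. Let $Z_t$ be a vector computed from $U_t$ and the data recorded after $A_t$, for example $Z_T=Y$. Both $U_t$ and $Z_t$ are observed when $C_{t-1}=1$. Define the odds
$$\omega_t=\frac{P(R_t=0\mid H_t,A_t,C_{t-1}=1)}{P(R_t=1\mid H_t,A_t,C_{t-1}=1)}.$$
By Assumption 4, every nonnegative or integrable $f=f(H_t,A_t,Z_t)$ satisfies
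$$E(C_t\,\omega_t f)=E\{C_{t-1}(1-R_t)f\}. \tag{3}$$
We write $P_0$ and $E_0$ for probability and expectation given $C_{t-1}=1$ and $R_t=0$.

*Assumption 5 (Missingness through the pseudo-outcome).* For $t\ge2$,
$$\omega_t=\kappa_t\exp\{s_t(U_t)+\eta_t(O_t,V_t,D_t)\}. \tag{4}$$
Here $s_t$ and $\eta_t$ are unknown real functions, and $\kappa_t$ is specified to be either $1$ or $1/P(A_t\mid H_t,C_t=1)$. At each stage one specified case holds:

- (a) $\eta_t=\gamma_t(O_t)V_t$ for an unknown function $\gamma_t$; or
- (b) $\eta_t$ is unrestricted, and $A_t$ is independent of $X_t^m$ given $O_t$ under $P_0$.

No observed variable is excluded from $s_t$. Case (a) is exponential tilting with arbitrary interactions. The independence in (b) says that clinicians do not act on values that were not recorded.

With the second choice of $\kappa_t$, case (b) leaves treatment among complete cases unrestricted. It then asks only that $R_t$ be independent of $X_t^m$ given $(O_t,V_t,D_t)$ and $C_{t-1}=1$. This is no restriction at all if $X_t^m$ is scalar and each $Q_t(\cdot,a)$ is strictly monotone in it.

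*Assumption 6 (Completeness for the Q-value).* For $t\ge 2$ and every $f=f(H_t,A_t)$ that is integrable given $C_t=1$,
$$E(f\mid U_t,Z_t,C_t=1)=0\quad\Longrightarrow\quad E\{f\mid U_t,Q_t(H_t,A_t),C_t=1\}=0 .$$

Completeness for $X_t^m$ would require the stronger conclusion $f=0$. Assumption 6 concerns only the scalar $Q_t(H_t,A_t)$, and it holds in familiar models whatever the dimension of $X_t^m$.

To state these, call $\varepsilon$ a *regular error* if, given $U_t$, it is independent of $X_t^m$ and its characteristic function is nonzero on a dense set. Normal, Laplace, logistic and bounded error distributions qualify, and the distribution may vary with $U_t$.

**Proposition 1.** *Under Assumptions 3 and 4, Assumption 6 holds at stage $t$ in each of the following cases, where $\varepsilon$ is a regular error.*

1. *$t=T$ and $Z_T=Y$, where $Y=Q_T(H_T,A_T)+\varepsilon$ or $Y$ is conditionally Poisson.*
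2. *$Z_t=Y_t=m(H_t,A_t)+\varepsilon$, and $Q_t(H_t,A_t)$ is a function of $U_t$ and $m(H_t,A_t)$.*
3. *$t<T$, $V_{t+1}=Q_t(H_t,A_t)+\varepsilon$, neither $V_{t+1}$ nor $\omega_{t+1}$ involves $X_t^m$, and $Z_t$ consists of all data recorded after $A_t$.*

Assumption 6 recovers, within each treatment group, the distribution of that treatment's Q-value among patients with missing covariates. Two marginal distributions do not ordinarily determine the distribution of a maximum. The next lemma shows that they do determine a reweighting that acts through the maximum.

**Lemma 1.** *Let $P_1$ and $P_{-1}$ be mutually absolutely continuous laws of a real pair $(q_1,q_{-1})$. Put $V=\max(q_1,q_{-1})$, with $D=1$ if $q_1>q_{-1}$ and $D=-1$ otherwise. Let $\rho=\rho(V,D)$ be integrable under both laws, and suppose that $E_a(\rho\mid q_a)$ is a constant $k_a$ for $a=\pm1$. Then $\rho$ is almost surely constant if either*

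- *(a) $\rho$ is a monotone function of $V$ alone, or*
- *(b) $P_1=P_{-1}$.*

### 2.4 Summary of the estimation steps

For estimation we take models $Q_t(\cdot\,;\theta_t)$, $\kappa_t=1$, and $\eta_t=\gamma_t^{\mathrm T}\tau_t(O_t,V_t)$ with a known vector function $\tau_t$. Assumptions 4 and 5 then imply
$$\frac{P(R_t=0\mid U_t,Z_t,V_t,C_{t-1}=1)}{P(R_t=1\mid U_t,Z_t,V_t,C_{t-1}=1)}=\exp\{s_t(U_t)+\gamma_t^{\mathrm T}\tau_t(U_t,V_t)\}. \tag{5}$$

Fix $t\ge2$ and drop the stage index, writing $C=C_{t-1}$, $R=R_t$, $\beta=\theta_t$ and $\theta=\theta_{t-1}$. A dot denotes a gradient in the parameter. Let $V(\beta)=\max_aQ_t(H_t,a;\beta)$ and $\tau(\beta)=\tau\{U,V(\beta)\}$, and define
$$w(\gamma,\beta,s)=e^{s(U)+\gamma^{\mathrm T}\tau(\beta)},\qquad \Delta(\gamma,\beta,s)=Rw(\gamma,\beta,s)-(1-R),$$
$$h(\theta,\beta)=\dot Q_{t-1}(G;\theta)\{V(\beta)-Q_{t-1}(G;\theta)\}.$$

Let $\Phi$ be the function $\xi\mapsto(\cos\xi^{\mathrm T}(U,Z),\ \sin\xi^{\mathrm T}(U,Z))$, viewed as an element of the $L^2$ space of the standard normal law of $\xi$. Then $\|\Phi\|=1$, and inner products between patients are values of a Gaussian kernel. With $E(\cdot\mid u)$ denoting expectation given $U=u$ and $C=1$, the nuisance functions are
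$$s(u;\gamma,\beta)=\log\frac{E(1-R\mid u)}{E\{Re^{\gamma^{\mathrm T}\tau(\beta)}\mid u\}},\qquad \mu(u)=E_0(\Phi\mid U=u),$$
$$\bar h(u;\theta,\gamma,\beta)=\frac{E\{Re^{\gamma^{\mathrm T}\tau(\beta)}h(\theta,\beta)\mid u\}}{E\{Re^{\gamma^{\mathrm T}\tau(\beta)}\mid u\}} .$$

Let $\widehat E$ denote an average over the sample in use. The procedure is as follows.

1. Split the sample into two halves. Complete-case least squares gives $\widehat\theta_T$ from the whole sample and a pilot $\widetilde\theta_T$ from each half.

2. Within each half, for $t=T,\dots,2$, estimate the three nuisance functions by nonparametric regression. Writing $\widehat s$ for the estimate of $s$, compute
$$\widetilde\gamma=\arg\min_\gamma\big\|\widehat E\big[C\Delta\{\gamma,\widetilde\beta,\widehat s(\cdot;\gamma,\widetilde\beta)\}\Phi\big]\big\|,\qquad \widetilde s=\widehat s(\cdot;\widetilde\gamma,\widetilde\beta),$$
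$$\widetilde\theta=\arg\min_\theta\widehat E\big[CR\{1+w(\widetilde\gamma,\widetilde\beta,\widetilde s)\}\{V(\widetilde\beta)-Q_{t-1}(G;\theta)\}^2\big].$$
Let $\widetilde\mu$ be the estimate of $\mu$, and let $\widetilde h$ be the estimate of $\bar h(\cdot;\widetilde\theta,\widetilde\gamma,\widetilde\beta)$.

3. Give each patient the functions $(\widetilde s,\widetilde\mu,\widetilde h)$ from the other half. On the whole sample, for $t=T,\dots,2$, compute
$$\widehat\gamma=\arg\min_\gamma\big\|\widehat E\big[C\Delta(\gamma,\widehat\beta,\widetilde s)\{\Phi-\widetilde\mu(U)\}\big]\big\|,$$
$$\widehat\theta=\arg\min_\theta\widehat E\big[CR(1+\widehat w)\{V(\widehat\beta)-Q_{t-1}(G;\theta)\}^2+2C\widehat\Delta\,\theta^{\mathrm T}\widetilde h(U)\big],$$
where $\widehat w$ and $\widehat\Delta$ are evaluated at $(\widehat\gamma,\widehat\beta,\widetilde s)$.

4. Let $\widehat d_t(h_t)$ maximize $Q_t(h_t,a;\widehat\theta_t)$ over $a$.

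*Remark 1.* The ingredients of these steps are known. The profile $s(u;\gamma,\beta)$ follows Shao and Wang (2016), and the continuum of moments follows Bierens (1982) and Domínguez and Lobato (2004). The augmentation is of the kind used by Miao and Tchetgen Tchetgen (2016), with cross-fitting as in Chernozhukov et al. (2018).

*Remark 2.* The steps make sense for any $(U_t,Z_t)$ that satisfies (5), is observed when $C_{t-1}=1$, and determines $G_t$. Splitting $G_t$ into an instrument $Z_t$ and a remainder $U_t$, with $\tau_t=V_t$, gives the setting of Sun et al.

## 3. Identification and asymptotic properties

**Theorem 1.** *Under Assumptions 1–6, the distribution of the observed data determines $\omega_2,\dots,\omega_T$, the Q-functions $Q_1,\dots,Q_T$, and the optimal DTR. No model for the Q-functions is needed.*

For estimation we use the following conditions. A star denotes a true value.

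*Condition 1.* The parameters range over compact convex sets with the true values in their interiors, and $E(Y^2)<\infty$. Each Q-function model is correct and twice continuously differentiable in $\theta_t$. The model and these derivatives are bounded. The functions $s_t$ and $\tau_t$ are bounded, and $\tau_t$ has a bounded continuous derivative in $v$.

*Condition 2.* For $\theta_t\neq\theta_t^*$ we have $E[C_t\{Q_t(H_t,A_t;\theta_t)-Q_t(H_t,A_t;\theta_t^*)\}^2]>0$. The matrix $B_t=E(C_t\dot Q_t\dot Q_t^{\mathrm T})$ at $\theta_t^*$ is nonsingular.

*Condition 3.* The estimates of $s$, $\mu$ and $\bar h$ have error $o_p(n^{-1/4})$, uniformly in $u$ and in the parameters.

Condition 2 is the usual least squares condition and places no restriction on the form of the missingness model. Condition 3 is the usual rate requirement for first-step smoothers.

**Theorem 2.** *Let Assumptions 1–4 and Conditions 1–3 hold. Suppose that one of the following holds at each stage $t\ge2$.*

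- *(A) (No instrument.) Assumptions 5 and 6 hold with $\kappa_t=1$ and $\eta_t=\gamma_t^{*\mathrm T}\tau_t(O_t,V_t)$, where $\tau_t=b_t(O_t)V_t$ in case 5(a). No nontrivial linear combination of the components of $\tau_t$ is almost surely a function of $O_t$.*
- *(B) (A supplied instrument.) The pair $(U_t,Z_t)$ is as in Remark 2, and*
$$P_0\{E_0(\rho\mid U_t,Z_t)\ne E_0(\rho\mid U_t)\}>0 \tag{6}$$
*for $\rho=c^{\mathrm T}\tau_t$ with any $c\neq0$, and for $\rho=\exp\{(\gamma_t-\gamma_t^*)^{\mathrm T}\tau_t\}$ with any $\gamma_t\ne\gamma_t^*$ in the parameter set.*

*Then $\widehat\gamma_t-\gamma_t^*=O_p(n^{-1/2})$, and jointly in $t$,*
$$\sqrt n(\widehat\theta_t-\theta_t^*)\xrightarrow{d}S_t,\qquad S_T=N_T,\qquad S_{t-1}=N_{t-1}+L_t(S_t).$$
*Here $(N_1,\dots,N_T)$ is centered normal with the covariance of $(\zeta_1,\dots,\zeta_T)$. The variables $\zeta_t$ and the positively homogeneous Lipschitz maps $L_t$ are given in (7) and (10).*

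*If $P\{Q_t(H_t,1)=Q_t(H_t,-1)\}=0$ for $t\ge2$, the maps are linear and the limit is normal. In all cases, the value of $\widehat d$ is within $O_p(n^{-1/2})$ of the optimum. Moreover, $\widehat d_t(h_t)$ converges in probability to the optimal treatment wherever that treatment is unique.*

For $\tau_t=V_t$, the last requirement in (A) says only that the pseudo-outcome cannot be computed from the observed variables. Case (B) gives the conclusion of Theorem 2 of Sun et al. for our estimator, with any $T$ and with ties allowed. Our regularity conditions are of the same kind as theirs, though not identical. Case (A) is the main improvement, because there (6) is proved. The nonnormal limit under ties parallels the one for complete data (Chakraborty, Murphy and Strecher, 2010; Laber et al., 2014).

The next result keeps the marginal model (2) and does not use Assumption 5. Let $u_a(g)$ be the essential supremum of $Q_t(H_t,a)$ given $G_t=g$ under $P_0$.

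**Theorem 3.** *Assume Assumptions 1–4 and 6, and model (2) with both $s_t$ and $\gamma_t$ unknown. Under $P_0$, let $A_t$ be independent of $X_t^m$ given $O_t$, with both treatments having positive conditional probability. Suppose that $Q_t$ is identified, as it is for $t=T$.*

*Then $\gamma_t$ and $Q_{t-1}$ are identified, except possibly when $u_1(g)=u_{-1}(g)<\infty$ for almost every $g$ at which $V_t$ is conditionally nondegenerate.*

The strongest statement one could hope for is Theorem 2 with $\eta_t$ unrestricted. Its consistency part is true, but its rate is false.

**Theorem 4.**

*(i) Let Assumptions 1–6 hold with case 5(b), $\kappa_t=1$ and $\eta_t=\eta_t(O_t,V_t)$. Let the Q-function models satisfy Conditions 1 and 2. Suppose that $(s_t,\eta_t)$ lies in a known class of bounded functions that is compact in the supremum norm and uniformly Lipschitz in $v$. Then the estimators $\widehat\theta_t$ of Appendix D are consistent for every $t$.*

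*(ii) Fix an integer $r\ge1$ and put $e_n=(\log\log n/\log n)^{2r+5/2}$. Consider the laws that satisfy Assumptions 1–6 with $T=2$, case 5(b), $\kappa_2=1$, linear Q-functions and standard normal errors, and for which $s_2=0$ and $\eta_2$ and its first $r$ derivatives in $v$ are bounded by $1$. There is $c>0$ such that, for any estimator,*
$$\liminf_{n\to\infty}\ \sup_P\ P\big(\|\widehat\theta_1-\theta_1^*\|\ge c\,e_n\big)\ge\tfrac12 .$$
*The same bound holds for the loss in value of any estimated regime.*

## 4. Examples

All four simulation designs of Sun et al. satisfy Assumption 5(a) with $\kappa_t=1$, and they satisfy Assumption 6 by Proposition 1. This includes their Simulation 2, in which the instrument is invalid or an interaction is omitted. It also includes their Simulation 3, which was built to have no instrument and to call for a sensitivity analysis.

The next examples show that the identifying conditions cannot be omitted. In each, $T=2$, there are no baseline covariates, $Y_1=0$, and $A_1$ and $R=R_2$ are independent fair coins. We describe the group $A_1=1$ and show that $E(V_2\mid A_1=1)$ is not identified. Giving the group $A_1=-1$ a constant $V_2$ between two compatible values then makes the optimal first treatment unidentified. Throughout, $\varepsilon$ is an independent standard normal variable.

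*Example 1 (The marginal model is not enough).* Let $X_2^m=(X_+,X_-)\in\{0,1\}^2$, and let $A_2$ be an independent fair coin. Put $Y=X_++\varepsilon$ if $A_2=1$ and $Y=X_-+\varepsilon$ otherwise. Given $R=1$, let $X_2^m$ be uniform. Given $R=0$, put mass $p\in(0,1/2)$ on each of $(0,0)$ and $(1,1)$, and mass $1/2-p$ on each remaining point.

The observed distribution does not depend on $p$, but $E_0(V_2\mid A_1=1)=1-p$. Model (2) holds because $V_2$ is binary. So the exception in Theorem 3 is real, and (2) cannot replace Assumption 5 in Theorem 1.

*Example 2 (Assumption 6 is needed).* Given $R=1$, let $X=X_2^m$ be uniform on $\{\pm1/5,\pm2/5\}$. Let $A_2$ be an independent fair coin, and let $Y$ be Bernoulli with mean $1/2+A_2X$. Then $V_2=1/2+|X|$. Tilting by $e^{\gamma V_2}$ keeps $X$ symmetric, so the observed distribution does not depend on $\gamma$. The mean of $V_2$ does.

*Example 3 (The treatment condition in 5(b) is needed).* For $j\in\mathbb Z$, let $x_j\propto2^{-|j|}$ sum to $1/2$, let $a_j=(-1)^j$, and let $v_j$ be bounded and strictly increasing. Take $X=X_2^m\in\mathbb Z$ and $Y=Q_2(X,A_2)+\varepsilon$, with
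$$Q_2(j,a_j)=v_j,\qquad Q_2(j,-a_j)=v_{j-1}.$$
Given $R=1$, let $(X,A_2)$ have mass $x_j$ at $(j,a_j)$ and mass $x_{j-1}$ at $(j,-a_j)$. Given $R=0$, multiply both masses by $1+c(-1)^j$, where $|c|<1$.

The odds $\omega_2$ are a function of $V_2$, and the treatment probabilities are $1/3$ or $2/3$. The event $\{A_2=a_j,\ Q_2=v_j\}$ has conditional mass $2x_j$ for every $c$, so the observed distribution does not depend on $c$. But $E_0(V_2\mid A_1=1)$ changes by $c\sum_j(-1)^jx_j(v_j-v_{j+1})$. For $c\neq0$ this is nonzero whenever $v_1-v_0$ exceeds the sum of all other increments.

## 5. Discussion

In this article we showed that the maximization in Q-learning, which creates the missing pseudo-outcome problem, also helps to solve it. When missingness acts through the pseudo-outcome, later outcomes identify the mechanism, and root-$n$ estimation needs no instrument. By Theorem 4, some restriction beyond smoothness of the odds ratio is unavoidable for that rate.

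Several questions remain. We have not established efficiency, nor a matching upper bound for Theorem 4(ii). Theorem 2 takes $\kappa_t=1$ and bounded Q-functions. It also smooths over more variables than the method of Sun et al., which makes Condition 3 more demanding. Finally, we have not studied finite-sample performance, and Example 2 suggests that estimation will be difficult when the outcome carries little information about the Q-value.

## Appendix A: Proofs of Proposition 1, Lemma 1 and Theorem 1

**Proof of Proposition 1.** Condition throughout on $C_t=1$. By Assumption 4, this does not change the law of the future given $(H_t,A_t)$. Suppose $E(f\mid U_t,Z_t)=0$. Write $m=Q_t(H_t,A_t)$ in cases 1 and 3, and let $\chi_{U_t}$ be the conditional characteristic function of $\varepsilon$.

Multiply $f$ by $e^{i\xi Z_t}$ in case 2 and in the additive part of case 1. In case 3, multiply it by $R_{t+1}(1+\omega_{t+1})e^{i\xi V_{t+1}}$, which is a function of $(U_t,Z_t)$. In each case, taking expectations gives
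$$\chi_{U_t}(\xi)\,E(fe^{i\xi m}\mid U_t)=0.$$
Almost surely this holds for all rational $\xi$, and hence for all $\xi$ by continuity. The second factor is continuous and vanishes on a dense set, so it vanishes everywhere. Therefore $E(f\mid U_t,m)=0$, which implies Assumption 6.

In the Poisson case,
$$E(fz^Y\mid U_T)=E\{fe^{-(1-z)m}\mid U_T\}=0\qquad(0\le z\le1),$$
and uniqueness of Laplace transforms gives the same conclusion. ∎

**Proof of Lemma 1.** (a) Replacing $\rho$ by $-\rho$ if necessary, assume that it is nondecreasing. Since $q_a\le V$,
$$\rho(q_a)\le E_a\{\rho(V)\mid q_a\}=k_a$$
almost surely under $P_a$, and hence under both laws. Thus $\rho(V)=\max_a\rho(q_a)\le k_b$, where $b$ maximizes $k_a$. But $E_b\,\rho(V)=k_b$, so $\rho(V)=k_b$ almost surely.

(b) Here $k_1=k_{-1}$, and we may subtract this constant from $\rho$. Let $\sigma=\operatorname{sign}\rho$ and $W=\min(q_1,q_{-1})=q_{-D}$. For every real $v$,
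$$0=\sum_{a=\pm1}E\{\rho\,\sigma(q_a,a)\,\mathbb I(q_a>v)\}=E\{|\rho|\,\mathbb I(V>v)\}+E\{\rho\,\sigma(W,-D)\,\mathbb I(W>v)\}.$$
The second equality separates the terms $a=D$ and $a=-D$ inside the expectation. The right side is at least $E\{|\rho|\,\mathbb I(W\le v<V)\}$. Letting $v$ range over the rationals shows that $\rho=0$ almost surely on $\{W<V\}$.

On $\{W=V\}$ we have $D=-1$ and $V=q_{-1}$. Hence
$$0=E\{\rho\,\sigma(q_{-1},-1)\}=E\{|\rho|\,\mathbb I(W=V)\},$$
so $\rho=0$ almost surely there too. ∎

The next lemma is the completeness property used in Theorems 1, 2 and 4. We drop the stage index.

**Lemma 2.** *Let Assumptions 3, 4 and 6 hold, with $0<\omega<\infty$. Let $\rho=\rho(O,V,D)$ satisfy $E_0(|\rho|\mid U)<\infty$ and $E_0(\rho\mid U,Z)=E_0(\rho\mid U)$. Suppose either that $\rho$ is, for each value of $O$, a monotone function of $V$ alone, or that $A$ is independent of $X^m$ given $O$ under $P_0$. Then $\rho$ is almost surely a function of $O$.*

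*Proof.* Put
$$f=\omega\,\frac{\rho-E_0(\rho\mid U)}{1+E_0(|\rho|\mid U)}.$$
By (3), $f$ is integrable given $C_t=1$, and $E(f\mid U,Z,C_t=1)=0$. Assumption 6 and a second use of (3) give
$$E_0\{\rho\mid U,Q_t(H_t,A_t)\}=E_0(\rho\mid U).$$

Fix $O=o$ outside a null set. Let $P_a$ be the law under $P_0$ of the pair $q_{\pm1}=Q_t(H_t,\pm1)$, given $O=o$ and $A=a$. By Assumptions 3 and 4 and $\omega>0$, we have $P(A=a,R=0\mid H_t,C_{t-1}=1)>0$ for both $a$. Hence $P_1$ and $P_{-1}$ are mutually absolutely continuous. Under the independence hypothesis they are equal.

The last display says that $E_a(\rho\mid q_a)$ is constant, so Lemma 1 applies. ∎

**Proof of Theorem 1.** Let $P$ and $P'$ satisfy the assumptions and have the same observed distribution. By Assumption 3, both laws of $(H_t,A_t)$ are equivalent to their common complete-case law. By (1), $P$ and $P'$ have the same $Q_T$.

Suppose they have the same $Q_t$. Then they share the functions $V_t$, $D_t$ and $\kappa_t$. For bounded $g$, apply (3) first under $P$ and then under $P'$:
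$$E\{C_{t-1}(1-R_t)(\omega'/\omega)g(U,Z)\}=E\{C_t\,\omega'g(U,Z)\}=E\{C_{t-1}(1-R_t)g(U,Z)\}.$$
Thus $E_0(\omega'/\omega\mid U,Z)=1$.

By (4), $\omega'/\omega=e^{s'(U)-s(U)}\rho$ with $\rho=e^{\eta'-\eta}$, so $E_0(\rho\mid U,Z)$ is a finite function of $U$. In case 5(a), $\rho$ is monotone in $V$. In case 5(b), the independence hypothesis of Lemma 2 holds. In either case $\rho$ is a function of $O$. Then $\omega'/\omega$ is a function of $U$, and so it equals its conditional mean, which is $1$.

Finally, (1) and (3) give
$$Q_{t-1}(G_t)=E\{R_t(1+\omega_t)V_t\mid G_t,C_{t-1}=1\},$$
which is the same under both laws. Backward induction completes the proof. ∎

## Appendix B: Proof of Theorem 2

In case (A), Lemma 2 implies (6). Indeed, failure of (6) would make $c^{\mathrm T}\tau_t$ a function of $O_t$ for some $c\neq0$. So it suffices to use (5) and (6). In this appendix, $\omega$ denotes the odds in (5). Identity (3) holds with these odds for functions of $(U,Z,V)$.

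**Lemma 3.** *Let $f_\alpha$, $\alpha\in\mathbb R^p$, be Hilbert-space-valued functions of one observation, with $\|f_\alpha-f_{\alpha'}\|\le L\|\alpha-\alpha'\|$. For $n\ge2$, with probability at least $1-1/n$,*
$$\sup_{\|\alpha-\alpha_0\|\le\delta}\|(\widehat E-E)(f_\alpha-f_{\alpha_0})\|\le K_pL\delta\sqrt{\log n/n},$$
*where $K_p$ depends only on $p$. The same holds if $\alpha$ is restricted to a subset containing $\alpha_0$.*

*Proof.* For fixed $\alpha$, the norm has mean at most $L\delta/\sqrt n$. Changing one observation changes it by at most $2L\delta/n$. By the bounded differences inequality, it exceeds its mean by $x$ with probability at most $\exp\{-nx^2/(2L^2\delta^2)\}$. Take a union bound over a $\delta/n$-net with at most $(3n)^p$ points, and extend by the Lipschitz property. ∎

At stage $T$, Conditions 1 and 2 give the usual least squares expansion (van der Vaart, 1998, Theorems 5.7 and 5.23):
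$$\widehat\theta_T-\theta_T^*=\widehat E\zeta_T+o_p(n^{-1/2}),\qquad \zeta_T=B_T^{-1}C_T\dot Q_T\,(Y-Q_T). \tag{7}$$
The pilots $\widetilde\theta_T$ are root-$n$ consistent for the same reason.

Put $r_n=n^{-1/4}$. Assume inductively that $\widetilde\beta-\beta^*=o_p(r_n)$ in both halves and that $\widehat\beta-\beta^*=O_p(n^{-1/2})$. Below, $\tau$, $h$ and $\bar h$ without arguments are evaluated at the true parameters. In particular, $\bar h(U)=E_0(h\mid U)$.

*Step 1: the population criteria.* Write $c=\gamma-\gamma^*$. At the true $\beta$ and the true nuisance functions, the population moments for $\widetilde\gamma$ and $\widehat\gamma$ are, by (3),
$$M_1(\gamma)=E\Big[C(1-R)\Big\{\frac{e^{c^{\mathrm T}\tau}}{E_0(e^{c^{\mathrm T}\tau}\mid U)}-1\Big\}\Phi\Big],$$
$$M_2(\gamma)=E\big[C(1-R)\{e^{c^{\mathrm T}\tau}-E_0(e^{c^{\mathrm T}\tau}\mid U)\}\Phi\big].$$
Both vanish at $\gamma^*$, and both have there the derivative $J$ given by
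$$Jc=E\big[C(1-R)\{c^{\mathrm T}\tau-E_0(c^{\mathrm T}\tau\mid U)\}\Phi\big].$$

By uniqueness of Fourier transforms, $E_0(f\Phi)=0$ implies $E_0(f\mid U,Z)=0$. Hence (6) shows that $J$ is injective and that neither $M_j$ has another zero. By continuity and compactness, $\|M_j(\gamma)\|\ge c_0\|\gamma-\gamma^*\|$ for some $c_0>0$.

*Step 2: preliminary rates.* The functions $V(\beta)$, $h(\theta,\beta)$, $s(u;\gamma,\beta)$ and $\bar h(u;\theta,\gamma,\beta)$ are bounded and uniformly Lipschitz in the parameters. By Condition 3 and Lemma 3, the empirical moment defining $\widetilde\gamma$ is within $o_p(r_n)$ of $M_1$, uniformly in $\gamma$. Hence $\widetilde\gamma-\gamma^*=o_p(r_n)$.

The criterion for $\widetilde\theta$ converges uniformly to a constant plus
$$E[C\{Q_{t-1}(G;\theta)-Q_{t-1}(G;\theta^*)\}^2],$$
so $\widetilde\theta$ is consistent. Its gradient is uniformly within $o_p(r_n)$ of $-2E\{Ch(\theta,\beta^*)\}$. By (1), this function vanishes at $\theta^*$, where it has the nonsingular derivative $2B_{t-1}$. Therefore $\widetilde\theta-\theta^*=o_p(r_n)$.

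It follows that $\widetilde\nu=(\widetilde s,\widetilde\mu,\widetilde h)$ is within $o_p(r_n)$ of $\nu^*=(s^*,\mu,\bar h)$ in the supremum norm.

The same argument with $M_2$ gives $\widehat\gamma-\gamma^*=o_p(r_n)$. Since $E\{C\Delta(\gamma^*,\beta^*,s^*)\bar h(U)\}=0$, the augmentation term $\widehat E(C\widehat\Delta\widetilde h)$ is $o_p(r_n)$. So we also have $\widehat\theta-\theta^*=o_p(r_n)$.

*Step 3: removing the nuisance estimates.* For $\alpha=(\theta,\gamma,\beta)$ and $\nu=(s,\mu_1,h_1)$, let $\Psi=(\Psi_1,\Psi_2)$, where
$$\Psi_1=C\Delta(\gamma,\beta,s)\{\Phi-\mu_1(U)\},$$
$$\Psi_2=C\big[R\{1+w(\gamma,\beta,s)\}h(\theta,\beta)-\Delta(\gamma,\beta,s)h_1(U)\big].$$
Then $\widehat\gamma$ minimizes $\|\widehat E\Psi_1\|$. With probability tending to one, $\widehat\theta$ solves $\widehat E\Psi_2=0$. Write $\Psi^*=\Psi(\alpha^*,\nu^*)$, which has mean zero.

Consider one half of the sample, and condition on the other half so that $\widetilde\nu$ is fixed. Identity (3) gives
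$$E\Psi_1(\alpha^*,\widetilde\nu)=E\{C(1-R)(e^{\widetilde s-s^*}-1)(\mu-\widetilde\mu)\},$$
$$E\Psi_2(\alpha^*,\widetilde\nu)=E\{C(1-R)(e^{\widetilde s-s^*}-1)(\bar h-\widetilde h)\}.$$
Both are $o_p(n^{-1/2})$. Three further terms are $o_p(n^{-1/2})$, uniformly over $\|\alpha-\alpha^*\|\le r_n$:

- $(\widehat E-E)\{\Psi(\alpha,\widetilde\nu)-\Psi(\alpha^*,\widetilde\nu)\}$, by Lemma 3;
- $(\widehat E-E)\{\Psi(\alpha^*,\widetilde\nu)-\Psi^*\}$, by Chebyshev's inequality;
- $E\{\Psi(\alpha,\widetilde\nu)-\Psi(\alpha,\nu^*)-\Psi(\alpha^*,\widetilde\nu)+\Psi^*\}$, which is $O(\|\alpha-\alpha^*\|\,\|\widetilde\nu-\nu^*\|_\infty)$.

The last bound holds because $\Psi$ is a sum of products of a bounded Lipschitz function of $\alpha$ and a bounded Lipschitz function of $\nu(U)$. Combining the two halves, we obtain, uniformly over the same ball,
$$\widehat E\Psi(\alpha,\widetilde\nu)=\widehat E\Psi^*+E\Psi(\alpha,\nu^*)+o_p(n^{-1/2}). \tag{8}$$

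*Step 4: linearization.* Let $\dot V(\delta)$ be the maximum of $\dot Q_t(H_t,a;\beta^*)^{\mathrm T}\delta$ over the optimal treatments $a$. For each $H_t$,
$$V(\beta^*+\delta)-V(\beta^*)=\dot V(\delta)+o(\|\delta\|),$$
and the remainder divided by $\|\delta\|$ is bounded. Put $\lambda=\gamma^{*\mathrm T}\partial\tau/\partial v$. Dominated convergence yields
$$\begin{aligned}
E\Psi_1(\alpha,\nu^*)&=J(\gamma-\gamma^*)+\Lambda_1(\beta-\beta^*)+o(\|\gamma-\gamma^*\|+\|\beta-\beta^*\|),\\
E\Psi_2(\alpha,\nu^*)&=-B_{t-1}(\theta-\theta^*)+K(\gamma-\gamma^*)+\Lambda_2(\beta-\beta^*)+o(\|\alpha-\alpha^*\|),
\end{aligned} \tag{9}$$
where
$$K=E\{CR\omega(h-\bar h)\tau^{\mathrm T}\},\qquad \Lambda_1(\delta)=E\{CR\omega\lambda(\Phi-\mu)\dot V(\delta)\},$$
$$\Lambda_2(\delta)=E\big[CR\{(1+\omega)\dot Q_{t-1}+\omega\lambda(h-\bar h)\}\dot V(\delta)\big].$$

*Step 5: solving the equations.* Put $W_n=\widehat E\Psi_1^*+\Lambda_1(\widehat\beta-\beta^*)$, which is $O_p(n^{-1/2})$. Compare the criterion at $\widehat\gamma$ with its value at $\gamma^*$. By (8), (9) and the injectivity of $J$, this gives $\widehat\gamma-\gamma^*=O_p(n^{-1/2})$.

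Let $J^+=(J^\dagger J)^{-1}J^\dagger$, where $J^\dagger$ is the adjoint, and put $\gamma^\circ=\gamma^*-J^+W_n$. By orthogonality,
$$\|W_n+J(\gamma-\gamma^*)\|^2=\|W_n+J(\gamma^\circ-\gamma^*)\|^2+\|J(\gamma-\gamma^\circ)\|^2 .$$
Comparing the criterion at $\widehat\gamma$ and at $\gamma^\circ$ now gives $\|J(\widehat\gamma-\gamma^\circ)\|^2=o_p(n^{-1})$. Hence $\widehat\gamma-\gamma^*=-J^+W_n+o_p(n^{-1/2})$.

The equation $\widehat E\Psi_2=0$, with (8) and (9), first gives $\widehat\theta-\theta^*=O_p(n^{-1/2})$. It then gives
$$\widehat\theta_{t-1}-\theta_{t-1}^*=\widehat E\zeta_{t-1}+L_t(\widehat\theta_t-\theta_t^*)+o_p(n^{-1/2}),$$
where
$$\zeta_{t-1}=B_{t-1}^{-1}(\Psi_2^*-KJ^+\Psi_1^*),\qquad L_t=B_{t-1}^{-1}(\Lambda_2-KJ^+\Lambda_1). \tag{10}$$
This closes the induction.

The central limit theorem for $(\zeta_1,\dots,\zeta_T)$ and the continuous mapping theorem give the stated limit. Without ties, $\dot V$ is almost surely linear, and so is $L_t$.

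Finally, by telescoping (Murphy, 2005), the loss in value of a regime $d$ is
$$\sum_tE_d[V_t-Q_t\{H_t,d_t(H_t)\}],$$
where $E_d$ is expectation when $d$ is followed. For $d=\widehat d$ this is at most
$$2\sum_t\|Q_t(\cdot;\widehat\theta_t)-Q_t(\cdot;\theta_t^*)\|_\infty=O_p(n^{-1/2}).$$
The same uniform bound gives convergence of $\widehat d_t$ wherever the optimal treatment is unique. ∎

## Appendix C: Proof of Theorem 3

Let $P$ and $P'$ be two laws in the model with the same observed distribution. By (3), $E(\omega'-\omega\mid U,Z,C_t=1)=0$. By Assumption 6 and (3), the law of $(U,Q_t(H_t,A_t))$ is then the same under $P_0$ and $P_0'$.

Because $A$ is independent of $X^m$ given $O$, the law of $q_a=Q_t(H_t,a)$ given $O$ equals its law given $O$ and $A=a$. Hence, for each $a$, the law of $q_a$ given $G$ is the same under $P_0$ and $P_0'$.

Suppose that $\gamma'\neq\gamma$. Interchanging the laws if necessary, let $\delta=\gamma'-\gamma>0$. Fix a value $g$ at which $V$ is nondegenerate and the exceptional equality fails, and condition on $G=g$. By (2), the law of $V$ under $P_0'$ has density $e^{\delta v}/E_0e^{\delta V}$ with respect to its law under $P_0$. There are two cases.

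First, suppose $\max_au_a(g)=\infty$. Under both laws, the probability of $\{V>v\}$ lies between $\max_aP_0(q_a>v)$ and twice this number. But
$$\frac{P_0'(V>v)}{P_0(V>v)}\ge\frac{e^{\delta v}}{E_0e^{\delta V}}\longrightarrow\infty\qquad(v\to\infty),$$
which is a contradiction. This step is a form of identification at infinity (d'Haultfoeuille and Maurel, 2013).

Second, suppose $u_a(g)>u_{-a}(g)$ for some $a$. For $v\ge u_{-a}(g)$, the events $\{V>v\}$ and $\{q_a>v\}$ agree almost surely, so $P_0'(V>v)=P_0(V>v)$. For some such $v$ this probability lies strictly between $0$ and $1$. Indeed, it is positive at $v=u_{-a}(g)$, and if it equals $1$ there, nondegeneracy supplies a larger $v$. A strictly increasing tilt strictly increases such a probability, which is again a contradiction.

Thus $\gamma'=\gamma$. The function $s_t$ is then determined by
$$e^{s_t(G)}=\frac{E(1-R\mid G,C=1)}{E(Re^{\gamma V}\mid G,C=1)},$$
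and $Q_{t-1}$ is determined by inverse probability weighting. ∎

## Appendix D: Proof of Theorem 4

**(i)** We use a minimum distance estimator over a compact class, as in Newey and Powell (2003). Start from the complete-case estimator $\widehat\theta_T$. At stage $t$, put
$$w(s,\eta,\beta)=\exp[s(U)+\eta\{O,V(\beta)\}].$$
Let $(\widehat s,\widehat\eta)$ minimize
$$\big\|\widehat E\big[C\{Rw(s,\eta,\widehat\beta)-(1-R)\}\Phi\big]\big\|$$
over the given class. Let $\widehat\theta_{t-1}$ be the least squares estimator with response $V(\widehat\beta)$ and weights $CR\{1+w(\widehat s,\widehat\eta,\widehat\beta)\}$.

Assume inductively that $\widehat\beta$ is consistent. By the Lipschitz property and finite coverings of the class, the criterion converges uniformly to its population version at $\beta^*$, which is continuous in $(s,\eta)$.

At any zero of the population criterion, $E_0\{w(s,\eta,\beta^*)/\omega\mid U,Z\}=1$. As in the proof of Theorem 1, Lemma 2 gives $w(s,\eta,\beta^*)=\omega$ almost surely. By compactness, the continuous function
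$$(s,\eta)\mapsto E\{CR\,|w(s,\eta,\beta^*)-\omega|\}$$
therefore tends to zero in probability at $(\widehat s,\widehat\eta)$.

The same uniform law of large numbers shows that the least squares criterion converges uniformly to $E[C\{V-Q_{t-1}(G;\theta)\}^2]$. By (1) and Condition 2, $\theta_{t-1}^*$ is its unique minimizer, so $\widehat\theta_{t-1}$ is consistent.

**(ii)** We match moments, as Lepski, Nemirovski and Spokoiny (1999) and Cai and Low (2011) did for other nonsmooth functionals. Let $\ell_m$ be the Legendre polynomial of even degree
$$m=2\lceil2\log n/\log\log n\rceil.$$
On $[-1,1]$ we have $|\ell_m|\le1$, and Markov's inequality gives $|\ell_m^{(j)}|\le m^{2j}$. Put $b=\pm c_rm^{-2r}$. For small enough $c_r>0$, the function $\log(1+b\ell_m)$ and its first $r$ derivatives are bounded by $1$.

*The two laws.* Take no baseline covariates and $Y_1=0$. Let $A_1$, $A_2$ and $R=R_2$ be independent fair coins. Let $X=X_2^m$ be uniform on $[-1,1]$, except that when $A_1=1$ and $R=0$ it has density $\{1+b\ell_m(x)\}/2$. Put $Y=A_2X+\varepsilon$, with $\varepsilon$ independent and standard normal.

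Then $Q_2=A_2X$ and $V_2=|X|$. Since $\ell_m$ is even, $\omega_2=1+b\,\mathbb I(A_1=1)\ell_m(V_2)$. Both signs of $b$ therefore give laws in the stated class.

*Their separation.* Multiplying Legendre's differential equation by $x$ and integrating by parts gives
$$I_m=\int_0^1x\ell_m(x)\,dx=-\frac{\ell_m(0)}{(m-1)(m+2)} .$$
Since $|\ell_m(0)|=\binom{m}{m/2}2^{-m}\ge(2m)^{-1/2}$, the quantity $|I_m|$ is at least a constant times $m^{-5/2}$. The coefficient of $A_1$ in $Q_1$ is
$$\psi=\{Q_1(1)-Q_1(-1)\}/2=bI_m/4 .$$
It has opposite signs under the two laws, and $|\psi|\ge c\,e_n$ for some $c>0$.

*Their closeness.* The observed distributions differ only in the density of $Y$ given $A_1=1$, $R=0$ and $A_2=a$. Let $\phi$ be the standard normal density and $\mathrm{He}_j$ the Hermite polynomials. Then
$$\phi(y-ax)=\phi(y)\sum_{j\ge0}\mathrm{He}_j(y)\frac{(ax)^j}{j!},\qquad \int|\mathrm{He}_j|\,\phi\le\sqrt{j!}.$$
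The polynomial $\ell_m$ is orthogonal to all polynomials of degree below $m$. So the $L^1$ distance between the two densities is at most
$$2|b|\sum_{j\ge m}(j!)^{-1/2}\le n^{-2+o(1)} .$$

The total variation distance between the two laws of the whole sample therefore tends to zero. Under at least one of them, any procedure selects the wrong sign of $\psi$ with probability at least $1/2-o(1)$. On that event, the estimation error is at least $|\psi|$, and the wrong first treatment loses at least $2|\psi|$ in value. ∎

## References

Bierens, H. J. (1982). Consistent model specification tests. *Journal of Econometrics* 20, 105–134.

Cai, T. T. and Low, M. G. (2011). Testing composite hypotheses, Hermite polynomials and optimal estimation of a nonsmooth functional. *Annals of Statistics* 39, 1012–1041.

Chakraborty, B., Murphy, S. and Strecher, V. (2010). Inference for non-regular parameters in optimal dynamic treatment regimes. *Statistical Methods in Medical Research* 19, 317–343.

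Chernozhukov, V., Chetverikov, D., Demirer, M., Duflo, E., Hansen, C., Newey, W. and Robins, J. (2018). Double/debiased machine learning for treatment and structural parameters. *Econometrics Journal* 21, C1–C68.

d'Haultfoeuille, X. (2010). A new instrumental method for dealing with endogenous selection. *Journal of Econometrics* 154, 1–15.

d'Haultfoeuille, X. and Maurel, A. (2013). Another look at the identification at infinity of sample selection models. *Econometric Theory* 29, 213–224.

Domínguez, M. A. and Lobato, I. N. (2004). Consistent estimation of models defined by conditional moment restrictions. *Econometrica* 72, 1601–1615.

Dong, L., Laber, E., Goldberg, Y., Song, R. and Yang, S. (2020). Ascertaining properties of weighting in the estimation of optimal treatment regimes under monotone missingness. *Statistics in Medicine* 39, 3503–3520.

Kim, J. K. and Yu, C. L. (2011). A semiparametric estimation of mean functionals with nonignorable missing data. *Journal of the American Statistical Association* 106, 157–165.

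Laber, E. B., Lizotte, D. J., Qian, M., Pelham, W. E. and Murphy, S. A. (2014). Dynamic treatment regimes: technical challenges and applications. *Electronic Journal of Statistics* 8, 1225–1272.

Lepski, O., Nemirovski, A. and Spokoiny, V. (1999). On estimation of the $L_r$ norm of a regression function. *Probability Theory and Related Fields* 113, 221–253.

Miao, W. and Tchetgen Tchetgen, E. J. (2016). On varieties of doubly robust estimators under missingness not at random with a shadow variable. *Biometrika* 103, 475–482.

Murphy, S. A. (2003). Optimal dynamic treatment regimes. *Journal of the Royal Statistical Society, Series B* 65, 331–355.

Murphy, S. A. (2005). A generalization error for Q-learning. *Journal of Machine Learning Research* 6, 1073–1097.

Newey, W. K. and Powell, J. L. (2003). Instrumental variable estimation of nonparametric models. *Econometrica* 71, 1565–1578.

*Robust estimation of optimal dynamic treatment regimes with nonignorable missing covariates* (2025). arXiv:2506.22892.

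Shao, J. and Wang, L. (2016). Semiparametric inverse propensity weighting for nonignorable missing data. *Biometrika* 103, 175–187.

Shortreed, S. M., Laber, E., Stroup, T. S. and Pineau, J. (2014). A multiple imputation strategy for sequential multiple assignment randomized trials. *Statistics in Medicine* 33, 4202–4214.

Sun, J., Fu, B. and Su, L. (2023). Weighted Q-learning for optimal dynamic treatment regimes with nonignorable missing covariates. arXiv:2312.01735.

van der Vaart, A. W. (1998). *Asymptotic Statistics*. Cambridge University Press.

Wei, Z., Qu, A. and Miao, R. (2026). Off-policy evaluation for missingness-aware policies in MDPs with rewards missing not at random. arXiv:2606.20206.

Yang, S., Wang, L. and Ding, P. (2019). Causal inference with confounders missing not at random. *Biometrika* 106, 875–888.

Zuo, S., Wang, Y. and Yang, F. (2026). Identification and estimation of the conditional average treatment effect with nonignorable missing covariates, treatment, and outcome. arXiv:2602.19378.
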